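\documentclass{amsart}

\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\phi}{\varphi}

\title[A polar space without Mackey topology]{A polar non-Archimedean locally convex space without Mackey topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over every non-spherically complete field, for instance over $\CC_p$, we construct a complete polar locally convex space of countable type which has no finest compatible polar topology. This answers a question going back to Schikhof (1986). We also determine which solid sequence spaces have a Mackey topology, which spaces have one after multiplication by an arbitrary polar Banach space, and which free locally convex spaces over zero-dimensional Polish spaces have one when the field is $\CC_p$.
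\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field which is complete with respect to a non-trivial non-Archimedean absolute value. All seminorms below satisfy the strong triangle inequality, and all locally convex spaces are Hausdorff spaces over $K$. A locally convex topology on a locally convex space $E$ is {\em compatible} if its continuous linear functionals are exactly the elements of the dual $E'$. The field $K$ is {\em spherically complete} if every decreasing sequence of closed balls in $K$ has a common point. For such fields van Tiel proved the Mackey--Arens theorem.

\begin{theorem}[\cite{vT}] \label{t:vT}
If $K$ is spherically complete, then every locally convex space over $K$ has a finest compatible locally convex topology.
\end{theorem}

The field $\CC_p$ of $p$-adic complex numbers is not spherically complete. Over such a field the Hahn--Banach theorem fails, and K\k{a}kol \cite{Kak} showed that Theorem \ref{t:vT} fails as well. The duality theory for these fields, due to Schikhof \cite{Sch}, therefore deals only with topologies that are determined by linear functionals. A seminorm $q$ is {\em polar} if
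\[
q=\sup\{ |f| : f \mbox{ is a linear functional and } |f|\leq q\},
\]
and a locally convex topology, or space, is {\em polar} if it is generated by polar seminorms. Over a spherically complete field every locally convex space is polar.

\begin{definition}[cf. \cite{Sch,PGS}] {\em
The {\em Mackey topology} of a polar space $E$ is the finest compatible polar topology on $E$, if there is one. In that case $E$ is called {\em pre-Mackey}. If the original topology of $E$ is its Mackey topology, then $E$ is a {\em Mackey space}.}
\end{definition}

Being pre-Mackey depends only on the pair $(E,E')$. Schikhof \cite{Sch} proved that polar spaces which are polarly barrelled or polarly bornological are Mackey spaces. This includes all metrizable polar spaces. The following question goes back to \cite{Sch} (see also \cite{Kak} and Chapter 5 of \cite{PGS}) and, to our knowledge, has remained open: {\em Does every polar space have a Mackey topology}? The result of \cite{Kak} does not decide it, because the topologies considered there need not be polar.

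Our main result gives a negative answer over every field to which Theorem \ref{t:vT} does not apply. Recall that a seminorm $q$ on $E$ is {\em of countable type} if the span of some countable set is $q$-dense in $E$. A space is {\em of countable type} if all its continuous seminorms are.

\begin{theorem} \label{t:main}
Let $K$ be not spherically complete.
\begin{enumerate}
\item[{\rm (i)}] There is a complete polar space of countable type over $K$ which is not pre-Mackey.
\item[{\rm (ii)}] There are two Mackey spaces over $K$ whose product is not pre-Mackey.
\end{enumerate}
\end{theorem}

Thus $K$ is spherically complete if and only if every polar space over $K$ has a Mackey topology.

The example in (i) is a sequence space, and for sequence spaces we can describe the failure exactly. Set $\NN:=\{1,2,\dots\}$. Sequences are multiplied coordinatewise, $e_n$ is the $n$th unit vector, and $\ell^\infty$ and $c_0$ are the spaces of bounded and of null sequences with the supremum norm $\|\cdot\|$. A linear subspace $E$ of $K^\NN$ is a {\em solid sequence space} if it contains every $e_n$ and $\ell^\infty E\subseteq E$. For such a space put
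\[
E^\times:=\{ w\in K^\NN : wE\subseteq c_0\}, \qquad E^+:=\{ w\in K^\NN : wc_0\subseteq E\}.
\]
If $F\subseteq E^\times$ is a solid sequence space, the seminorms $x\mapsto \|fx\|$, $f\in F$, generate the {\em normal topology} $n(E,F)$ on $E$. This topology is polar and its dual is $F$. Every sequentially complete space with an orthogonal Schauder basis has this form (Remark \ref{r:basis}).

\begin{theorem} \label{t:solid}
Let $K$ be not spherically complete, and let $E$ and $F\subseteq E^\times$ be solid sequence spaces. Then $(E,n(E,F))$ is pre-Mackey if and only if
\[
F^+\subseteq E^\times \quad \mbox{ or } \quad F^+\cap E^\times\subseteq F.
\]
\end{theorem}

The next theorem explains Theorem \ref{t:main}(ii). Let $Y$ be a polar space. A {\em Banach disc} in $Y'$ is a pointwise bounded absolutely convex set $B\subseteq Y'$ whose span is complete in the norm $\|f\|_B:=\inf\{|\lambda| : f\in\lambda B\}$. A set is {\em small} if every countably complete ultrafilter on it is principal. Countable sets are small, and if there are no measurable cardinals then all sets are small.

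\begin{theorem} \label{t:product}
Let $K$ be not spherically complete, and let $Y$ be a polar space such that the set $Y'$ is small. The following assertions are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $Z\times Y$ is pre-Mackey for every polar Banach space $Z$;
\item[{\rm (ii)}] $\ell^\infty(Y')\times Y$ is pre-Mackey;
\item[{\rm (iii)}] the topology on $Y$ of uniform convergence on the Banach discs in $Y'$ is compatible.
\end{enumerate}
\end{theorem}

Finally, for a zero-dimensional Polish space $X$, let $L(X)$ be the {\em free locally convex space} over $X$. It is the vector space with basis $X$, endowed with the finest locally convex topology for which the inclusion $X\to L(X)$ is continuous.

\begin{theorem} \label{t:free}
Let $K=\CC_p$ and let $X$ be a zero-dimensional Polish space. Then $L(X)$ is a polar space of countable type, and it is pre-Mackey if and only if $X$ is countable.
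\end{theorem}

The method comes from topological groups. The analogous question for locally quasi-convex abelian groups was posed in \cite{CMPT}, and was answered negatively by Au{\ss}enhofer \cite{Aus} and by Gabriyelyan \cite{Gab}. Gabriyelyan refines the topology of the free abelian group over a convergent sequence by means of the graph of a homomorphism into a group of sequences with few characters. He does this in two ways. Neither refinement changes the dual group, but the difference of the two homomorphisms produces a new character for their supremum. We use the same idea with $\ell^\infty$ as the target, since over a non-spherically complete field its dual is only $c_0$.

\section{Proof of Theorem \ref{t:main}} \label{sec:main}

From now on $K$ is not spherically complete. In particular, $|K|$ is dense in $[0,\infty)$. For $a\in c_0(I)$ and $x\in\ell^\infty(I)$ we write $\langle a,x\rangle:=\sum_i a_ix_i$, and $\one_A$ denotes the characteristic function of a set $A$. Besides the Banach--Steinhaus theorem, we use two known results. For the first see Theorems 4.17 and 4.21 of \cite{vR}, and for the second see Chapter 4 of \cite{PGS}.

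\begin{theorem}[\cite{vR}] \label{t:dual}
If $I$ is a small set, then every continuous linear functional on $\ell^\infty(I)$ has the form $\langle a,\cdot\rangle$ with $a\in c_0(I)$.
\end{theorem}

\begin{theorem}[\cite{Sch,PGS}] \label{t:HB}
Let $q$ be a seminorm of countable type on a vector space $E$, and let $\varepsilon>0$. Every linear functional $g$ on a subspace of $E$ with $|g|\leq q$ extends to a linear functional $\bar g$ on $E$ with $|\bar g|\leq (1+\varepsilon) q$. In particular, every space of countable type is polar.
\end{theorem}

Let $E$ be a polar space. We call a polar seminorm $q$ on $E$ {\em admissible} if every $q$-continuous linear functional belongs to $E'$. The seminorms $|f|$, $f\in E'$, are admissible, and so is every polar seminorm dominated by an admissible one. The maximum of two polar seminorms is polar. Part (ii) of the next lemma is the analogue of Theorem 2.7 of \cite{Gab-Mackey}.

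\begin{lemma} \label{l:criterion}
Let $E$ be a polar space.
\begin{enumerate}
\item[{\rm (i)}] If $q$ is admissible, then $q$ and the weak topology $\sigma(E,E')$ together generate a compatible polar topology.
\item[{\rm (ii)}] $E$ is pre-Mackey if and only if the maximum of any two admissible seminorms is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By induction, it suffices to show that $\max(q,|f|)$ is admissible for every $f\in E'$. Let $g$ be a linear functional with $|g|\leq C\max(q,|f|)$. If $f$ is $q$-continuous, then so is $g$, and hence $g\in E'$. Otherwise $\ker f$ is $q$-dense in $E$. Since $|g|\leq Cq$ on $\ker f$, the restriction of $g$ to $\ker f$ extends by continuity to a $q$-continuous functional $h$ on $E$. Then $h\in E'$ and $g-h$ is a multiple of $f$. So $g\in E'$.

(ii) If the Mackey topology exists, then by (i) all admissible seminorms are continuous for it. The maximum of two of them is then continuous for it too, and so is admissible. Conversely, suppose that the admissible seminorms are closed under maxima. Then they generate a polar topology with dual $E'$. This topology is finer than every compatible polar topology, because the latter is generated by admissible seminorms.
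\end{proof}

\begin{lemma} \label{l:countable}
If all admissible seminorms on a polar space $E$ are of countable type, then $E$ is pre-Mackey.
\end{lemma}

\begin{proof}
Let $q_1,q_2$ be admissible and let $g$ be a linear functional with $|g|\leq C\max(q_1,q_2)$. The seminorm $(x,y)\mapsto C\max(q_1(x),q_2(y))$ on $E\times E$ is of countable type. Apply Theorem \ref{t:HB} to the functional $(x,x)\mapsto g(x)$ on the diagonal. We obtain $g=g_1+g_2$, where $g_i$ is $q_i$-continuous. Hence $g\in E'$, and Lemma \ref{l:criterion} applies.
\end{proof}

We say that a linear map $T:E\to\ell^\infty(I)$ is {\em $w^*$-continuous} if $x\mapsto\langle a,Tx\rangle$ belongs to $E'$ for every $a\in c_0(I)$. Such a map defines the polar seminorm
\[
q_T(x):=\|Tx\|.
\]
We call a subspace $D$ of $\ell^\infty(I)$ {\em thick} if every norm-continuous linear functional on $D$ is the restriction of $\langle a,\cdot\rangle$ for some $a\in c_0(I)$. By Theorem \ref{t:dual}, the whole space $\ell^\infty(I)$ is thick when $I$ is small. The following lemma is our version of the construction in \cite{Gab}.

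\begin{lemma} \label{l:twist}
Let $E$ be a polar space and let $T,S:E\to\ell^\infty(I)$ be $w^*$-continuous.
\begin{enumerate}
\item[{\rm (i)}] If $T(E)$ is thick, then $q_T$ is admissible.
\item[{\rm (ii)}] If $T(E)$ and $(T+S)(E)$ are thick and $q_S$ is not admissible, then $E$ is not pre-Mackey.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A $q_T$-continuous functional $g$ has the form $h\circ T$, where $h$ is a norm-continuous functional on $T(E)$. So $g=\langle a,T(\cdot)\rangle$ for some $a\in c_0(I)$, and hence $g\in E'$.

(ii) By (i), the seminorms $q_T$ and $q_{T+S}$ are admissible. Their maximum dominates $q_S$, so it is not admissible. Now apply Lemma \ref{l:criterion}.
\end{proof}

For a solid sequence space $E$, we identify $f\in E^\times$ with the functional $x\mapsto\sum_n f_nx_n$. If $w\in K^\NN$ and $wE\subseteq\ell^\infty$, we put $q_w(x):=\|wx\|$. Note that
\begin{equation} \label{equ:max}
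\max(q_v,q_w)=q_u, \quad \mbox{ where } u=\one_A v+\one_{\NN\setminus A}w \mbox{ and } A=\{n : |v_n|\geq |w_n|\}.
\end{equation}

\begin{lemma} \label{l:normal}
Let $E$ and $F\subseteq E^\times$ be solid sequence spaces.
\begin{enumerate}
\item[{\rm (i)}] If $wE\subseteq \ell^\infty$, then the $q_w$-continuous linear functionals on $E$ are exactly the elements of $w\ell^\infty\cap E^\times$.
\item[{\rm (ii)}] $(E,n(E,F))$ is a polar space of countable type with dual $F$. If $E=F^\times$, then it is complete.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Clearly the elements of $w\ell^\infty\cap E^\times$ are $q_w$-continuous. Conversely, let $|g|\leq Cq_w$ and put $g_n:=g(e_n)$. Then $|g_n|\leq C|w_n|$, so $(g_n)\in w\ell^\infty$. For $x\in E$, the map $b\mapsto g(bx)$ is a bounded functional on $\ell^\infty$ which sends $e_n$ to $g_nx_n$. By Theorem \ref{t:dual}, $(g_nx_n)\in c_0$ and $g(x)=\sum_n g_nx_n$.

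(ii) The seminorms $q_f$, $f\in F$, are polar, and by (\ref{equ:max}) they are closed under maxima. So the dual is $F$ by (i). Since $fE\subseteq c_0$ for $f\in F$, the finitely supported sequences are dense, and the space is of countable type. A Cauchy net $(x^\alpha)$ converges coordinatewise to some $x\in K^\NN$. For $f\in F$, the net $(fx^\alpha)$ is Cauchy in $c_0$, so $fx\in c_0$ and $\|fx^\alpha-fx\|\to 0$. If $E=F^\times$, this means that $x\in E$ and $x^\alpha\to x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix a free ultrafilter $\UU$ on $\NN$ and consider the solid sequence space
\[
F_\UU:=\{ f\in\ell^\infty : \lim\nolimits_{\UU}|f_n|=0\}.
\]
Note that $c_0\subseteq F_\UU$ and $\one_\NN\notin F_\UU$. Define
\[
Z:=\big(\ell^\infty,n(\ell^\infty,c_0)\big), \qquad Y:=\big(c_0,n(c_0,F_\UU)\big), \qquad E:=Z\times Y.
\]

{\em Claim 1. $E$ is a complete polar space of countable type, and $E'=c_0\times F_\UU$.} By Lemma \ref{l:normal}, it is enough to check that $c_0^\times=\ell^\infty$ and $F_\UU^\times=c_0$. The first equality and the inclusion $c_0\subseteq F_\UU^\times$ are clear. If $x\notin c_0$, then for some $\delta>0$ we have $|x_n|\geq\delta$ on two disjoint infinite sets. One of these sets, say $A$, is not in $\UU$. Then $\one_A\in F_\UU$ and $\one_Ax\notin c_0$, so $x\notin F_\UU^\times$.

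For $\lambda\in K$ define
\[
T_\lambda:E\to\ell^\infty, \qquad T_\lambda(z,y):=z+\lambda y,
\]
and let $\TTT_\lambda$ be the polar topology generated by $\sigma(E,E')$ and $q_{T_\lambda}$.

{\em Claim 2. Every $\TTT_\lambda$ is compatible.} The map $T_\lambda$ is surjective, and it is $w^*$-continuous because $c_0\subseteq F_\UU$. So the claim follows from Lemmas \ref{l:twist}(i) and \ref{l:criterion}(i).

{\em Claim 3. If $\lambda\neq\kappa$, then $\TTT_\lambda\vee\TTT_\kappa$ is not compatible.} Indeed, for $(z,y)\in E$ we have
\[
\Big|\sum_n y_n\Big|\leq\|y\|\leq |\lambda-\kappa|^{-1}\max\big(\|z+\lambda y\|,\|z+\kappa y\|\big).
\]
Hence the functional $(0,\one_\NN)$ is continuous for $\TTT_\lambda\vee\TTT_\kappa$. It does not belong to $c_0\times F_\UU$. Claims 1--3 prove (i).

{\em Claim 4. $Z$ and $Y$ are pre-Mackey.} An admissible seminorm on either space is the supremum of $|f|$ over a pointwise bounded family of norm-continuous functionals $f$. By the Banach--Steinhaus theorem it is norm-continuous. The norm topology of $\ell^\infty$ is polar, and it is compatible for $Z$ by Theorem \ref{t:dual}. So it is the Mackey topology of $Z$. Every norm-continuous seminorm on $c_0$ is of countable type, so $Y$ is pre-Mackey by Lemma \ref{l:countable}.

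Endow $Z$ and $Y$ with their Mackey topologies. The product of these two Mackey spaces has the same dual as $E$, and so it is not pre-Mackey. This proves (ii).
\end{proof}

\section{Proof of Theorem \ref{t:solid}} \label{sec:solid}

\begin{proof}[Proof of Theorem \ref{t:solid}]
Endow $E$ with $n(E,F)$, so that $E'=F$. The set $F^+$ is a solid sequence space containing $F$. If $w\in F^+$ and $x\in E$, then $awx\in c_0$ for every $a\in c_0$, and hence $wx\in\ell^\infty$. So $q_w$ is defined on $E$, and the map $x\mapsto wx$ is $w^*$-continuous.

{\em Claim 1. For every admissible seminorm $q$ there is a $w\in F^+$ such that $q\leq q_w$.} Let $B$ be the set of all linear functionals $h$ with $|h|\leq q$. Then $B\subseteq F$ and $q=\sup_{h\in B}|h|$. Choose $w_n\in K$ such that
\[
q(e_n)\leq |w_n|\leq 2q(e_n), \quad n\in\NN.
\]
For $h\in B$ and $x\in E$ we have $|h(x)|=|\sum_n h(e_n)x_n|\leq\sup_n|w_nx_n|$. So it remains to show that $w\in F^+$.

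Fix $a\in c_0$. As $|K|$ is dense, there are $\lambda_n\in K$ such that $|\lambda_n|$ decreases strictly to $0$ and $|\lambda_{n+1}|\geq|a_n|$ for all $n$. Starting from $g_0:=0$, we define linear functionals $g_n$ such that $|g_n-g_{n-1}|\leq|\lambda_n|q$ and
\begin{equation} \label{equ:hump}
|g_n(e_n)|>|\lambda_{n+1}|\,q(e_n) \quad \mbox{ whenever } q(e_n)>0.
\end{equation}
If $q(e_n)=0$ or $|g_{n-1}(e_n)|>|\lambda_{n+1}|q(e_n)$, put $g_n:=g_{n-1}$. Otherwise choose $h\in B$ with $|\lambda_nh(e_n)|>|\lambda_{n+1}|q(e_n)$ and put $g_n:=g_{n-1}+\lambda_nh$. In both cases (\ref{equ:hump}) holds.

The sequence $(g_n)$ converges pointwise to a linear functional $g$, and $|g-g_n|\leq|\lambda_{n+1}|q$ for all $n\geq 0$. In particular $g$ is $q$-continuous, so $g\in F$. If $q(e_n)>0$, then (\ref{equ:hump}) gives
\[
|g(e_n)|=|g_n(e_n)|>|a_n|\,q(e_n)\geq \tfrac12|a_nw_n|.
\]
If $q(e_n)=0$, then $w_n=0$. Since $F$ is solid, we obtain $aw\in F$. Thus $w\in F^+$.

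{\em Claim 2. If $F^+\subseteq E^\times$, then $E$ is pre-Mackey.} In this case the finitely supported sequences are $q_w$-dense in $E$ for every $w\in F^+$. By Claim 1, all admissible seminorms are of countable type, and Lemma \ref{l:countable} applies.

{\em Claim 3. If $F^+\cap E^\times\subseteq F$, then $E$ is pre-Mackey.} For $w\in F^+$ we have $w\ell^\infty\cap E^\times\subseteq F^+\cap E^\times\subseteq F$. So $q_w$ is admissible by Lemma \ref{l:normal}(i). By Claim 1 and (\ref{equ:max}), the maximum of two admissible seminorms is dominated by some $q_w$ with $w\in F^+$. Now apply Lemma \ref{l:criterion}.

{\em Claim 4. If both inclusions fail, then $E$ is not pre-Mackey.} Take
\[
w\in F^+\setminus E^\times \quad\mbox{ and }\quad v\in (F^+\cap E^\times)\setminus F.
\]
There are $u\in E$, $\delta>0$ and an infinite set $J\subseteq\NN$ such that $|w_nu_n|\geq\delta$ for all $n\in J$. Split $J$ into two disjoint infinite sets $J_1$ and $J_2$. Since
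\[
v=\one_{\NN\setminus J_1}v+\one_{J_1}\big(\one_{\NN\setminus J_2}v\big),
\]
we have $\one_{\NN\setminus J_i}v\notin F$ for some $i\in\{1,2\}$. Replacing $J$ by $J_i$ and $v$ by $\one_{\NN\setminus J_i}v$, we may assume that $v$ vanishes on $J$.

Write $J=\{j_1<j_2<\dots\}$ and define $T,S:E\to\ell^\infty$ by
\[
Tx:=(w_{j_k}x_{j_k})_{k\in\NN}, \qquad Sx:=vx.
\]
Both maps are $w^*$-continuous because $w,v\in F^+$. Given $b\in\ell^\infty$, define $x$ by $x_{j_k}:=b_k/w_{j_k}$ for $k\in\NN$ and $x_n:=0$ for $n\notin J$. Then $|x_n|\leq\delta^{-1}\|b\|\,|u_n|$ for all $n$, so $x\in E$. Moreover, $Tx=b$ and $Sx=0$. Thus both $T$ and $T+S$ map $E$ onto $\ell^\infty$. The functional $v$ is $q_S$-continuous and is not in $F$, so $q_S$ is not admissible. By Lemma \ref{l:twist}(ii), $E$ is not pre-Mackey.
\end{proof}

\begin{remark} \label{r:basis} {\em
(a) Let $E$ be a sequentially complete space with an orthogonal Schauder basis $(b_n)$. This means that its topology is generated by seminorms $q$ with $q(\sum_n x_nb_n)=\max_n|x_n|q(b_n)$. The coefficient map identifies $E$ with the solid space $\{x : x_nb_n\to 0\}$. Let $F$ consist of all $f$ such that $|f_n|\leq q(b_n)$ for all $n$, for some continuous seminorm $q$ of this kind. Then $F$ is solid and the topology of $E$ is $n(E,F)$. So Theorem \ref{t:solid} settles the problem for all these spaces.

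(b) Let $F=c_0$, so that $F^+=\ell^\infty$, and let $E\subseteq\ell^\infty$ be solid. By Theorem \ref{t:solid}, the space $(E,n(E,c_0))$ is pre-Mackey exactly when $E\subseteq c_0$ or every infinite subset of $\NN$ contains an infinite set $A$ with $\one_A\in E$. For example, the space of bounded sequences whose odd terms tend to zero, paired with $c_0$, has no Mackey topology.}
\end{remark}

\section{Proof of Theorem \ref{t:product}} \label{sec:product}

For a Banach disc $B$ in $Y'$ put $q_B:=\sup_{f\in B}|f|$. Let $\gamma$ be the polar topology on $Y$ generated by all these seminorms.

\begin{lemma} \label{l:disc}
Let $Y$ be a polar space.
\begin{enumerate}
\item[{\rm (i)}] For every Banach disc $B$ in $Y'$ there is a $w^*$-continuous map $S:Y\to\ell^\infty(Y')$ with $q_S=q_B$.
\item[{\rm (ii)}] For every set $I$ and every $w^*$-continuous map $S:Y\to\ell^\infty(I)$ there is a Banach disc $B$ in $Y'$ with $q_B=q_S$.
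\item[{\rm (iii)}] The seminorms $q_B$ are closed under maxima and include all admissible seminorms.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $(Sy)_f:=f(y)$ for $f\in B$ and $(Sy)_f:=0$ for $f\in Y'\setminus B$. For $a\in c_0(Y')$, the series $\sum_{f\in B}a_ff$ converges in the norm $\|\cdot\|_B$, and hence pointwise, to an element of $Y'$. So $S$ is $w^*$-continuous, and clearly $q_S=q_B$.

(ii) Let $B$ be the image of the closed unit ball of $c_0(I)$ under the map $a\mapsto\langle a,S(\cdot)\rangle$. Then $B$ is absolutely convex and $q_B=q_S$. The kernel of this map is closed, and the span of $B$ with the norm $\|\cdot\|_B$ is the quotient of $c_0(I)$ by the kernel. So $B$ is a Banach disc.

(iii) Two $w^*$-continuous maps $S_i:Y\to\ell^\infty(I_i)$ combine into a $w^*$-continuous map $S:Y\to\ell^\infty(I_1\sqcup I_2)$ with $q_S=\max(q_{S_1},q_{S_2})$. With (i) and (ii), this gives the first assertion. Let $q$ be admissible, let $I$ be the set of linear functionals $f$ with $|f|\leq q$, and put $Sy:=(f(y))_{f\in I}$. Then $q_S=q$. For $a\in c_0(I)$ the functional $\langle a,S(\cdot)\rangle$ is $q$-continuous, so it belongs to $Y'$. Now apply (ii).
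\end{proof}

\begin{proof}[Proof of Theorem \ref{t:product}]
(i)$\Rightarrow$(ii) is clear.

(ii)$\Rightarrow$(iii). Set $E:=\ell^\infty(Y')\times Y$. Let $B$ be a Banach disc in $Y'$, and let $S_0:Y\to\ell^\infty(Y')$ be the map given by Lemma \ref{l:disc}(i). The maps $T(z,y):=z$ and $S(z,y):=S_0y$ are $w^*$-continuous on $E$. Both $T$ and $T+S$ map $E$ onto $\ell^\infty(Y')$, which is thick because $Y'$ is small. As $E$ is pre-Mackey, Lemma \ref{l:twist}(ii) shows that the seminorm $q_S(z,y)=q_B(y)$ is admissible on $E$. Hence $q_B$ is admissible on $Y$. By Lemma \ref{l:disc}(iii), the dual of $(Y,\gamma)$ is $Y'$.

(iii)$\Rightarrow$(i). The product $\mu$ of the norm topology of $Z$ and $\gamma$ is a compatible polar topology on $Z\times Y$. Let $q$ be an admissible seminorm on $Z\times Y$. By Lemma \ref{l:disc}, applied to $Z\times Y$, we have $q=q_S$ for some $w^*$-continuous map $S$. The restrictions of $S$ to $Z$ and to $Y$ are $w^*$-continuous. So $z\mapsto q(z,0)$ is norm-continuous by the Banach--Steinhaus theorem, and $y\mapsto q(0,y)$ is $\gamma$-continuous by Lemma \ref{l:disc}(ii). Since $q(z,y)\leq\max(q(z,0),q(0,y))$, the seminorm $q$ is $\mu$-continuous. Thus $\mu$ is the Mackey topology of $Z\times Y$.
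\end{proof}

\section{Proof of Theorem \ref{t:free}} \label{sec:free}

In this section $K=\CC_p$, which is a separable field. We need a thick subspace of $\ell^\infty$ spanned by a set that is compact in the product topology. Choose $\pi_n\in\CC_p$ with $\pi_1=p$ and $\pi_{n+1}^2=\pi_n$. Then
\[
|\pi_n|<1 \quad\mbox{ and }\quad \prod_{n\in\NN}|\pi_n|=|p|^2>0.
\]
Let $O_n$ be the valuation ring of the finite extension $\QQ_p(\pi_n)$ of $\QQ_p$. The rings $O_1\subseteq O_2\subseteq\dots$ are compact. So the set
\[
R:=\prod_{n\in\NN}O_n\subseteq\ell^\infty
\]
is compact and metrizable in the product topology. It contains $0$ and every $e_n$. The proof of the next lemma is modelled on Specker's counting argument for groups of integer sequences \cite{Spe}.

\begin{lemma} \label{l:thick}
The linear span $D$ of $R$ is thick.
\end{lemma}

\begin{proof}
Let $f$ be a norm-continuous linear functional on $D$. For $m\in\NN$ put
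\[
R_m:=\{x\in R : x_n=0 \mbox{ for } n<m\}, \qquad \rho_m:=\sup_{x\in R_m}|f(x)|.
\]
Each $R_m$ is an $O_m$-module, and the numbers $\rho_m$ decrease to some $\rho\geq 0$. We show that $\rho=0$.

Suppose that $\rho>0$. Since $|\pi_k|<1$, there are $m_1<m_2<\dots$ such that $|\pi_k|\rho_{m_{k+1}}<\rho$ for all $k$. Since $\rho_{m_k}\geq\rho$, there are $v_k\in R_{m_k}$ with
\begin{equation} \label{equ:vk}
|f(v_k)|>\max\big(|\pi_k|\rho_{m_{k+1}},\ \rho/2\big).
\end{equation}
Put $c_1:=1$ and $c_k:=\pi_1\cdots\pi_{k-1}$ for $k>1$. For $A\subseteq\NN$ define
\[
x_A:=\sum_{k\in A}c_kv_k.
\]
This sum is finite in each coordinate. As $m_k\geq k$, we have $c_kv_k\in R_{m_k}$, and so $x_A\in R$.

Let $A\neq A'$, and let $k$ be the least element of their symmetric difference. Then
\[
x_A-x_{A'}=\pm c_k(v_k+\pi_ky), \quad\mbox{ where } y=\sum_{j>k}\eta_j\frac{c_j}{c_{k+1}}v_j \mbox{ and } \eta_j\in\{0,1,-1\}.
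\]
For $j>k$ we have $c_j/c_{k+1}\in O_j\subseteq O_{m_j}$. Hence $y\in R_{m_{k+1}}$, and (\ref{equ:vk}) gives $|f(\pi_ky)|<|f(v_k)|$. Therefore
\[
|f(x_A)-f(x_{A'})|=|c_k|\,|f(v_k)|>|p|^2\rho/2.
\]
So $\CC_p$ contains uncountably many points whose mutual distances exceed $|p|^2\rho/2$. This contradicts its separability. Thus $\rho=0$.

Now put $a_n:=f(e_n)$. Since $|a_n|\leq\rho_n$, we have $a\in c_0$. For $x\in R$ and $m\in\NN$ we have $|f(x)-\sum_{n<m}a_nx_n|\leq\rho_m$. Hence $f=\langle a,\cdot\rangle$ on $R$, and so on $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:free}]
A linear functional on $L(X)$ is continuous if and only if its restriction to $X$ is continuous. Since $X$ is zero-dimensional, these functionals separate the points of $L(X)$. A countable dense subset of $X$ spans a dense subspace of $L(X)$. So $L(X)$ is of countable type, and it is polar by Theorem \ref{t:HB}.

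If $X$ is countable, then every seminorm on $L(X)$ is of countable type, and $L(X)$ is pre-Mackey by Lemma \ref{l:countable}.

Assume that $X$ is uncountable. We use three standard facts, see Sections 4, 6 and 7 of \cite{Kec}:
\begin{itemize}
\item $X$ contains a copy $C$ of the Cantor set;
\item every non-empty closed subset of a zero-dimensional separable metrizable space is a retract of it;
\item every non-empty compact metrizable space is a continuous image of the Cantor set.
\end{itemize}
Choose a clopen set $X_1\subseteq X$ such that both $C\cap X_1$ and $C\setminus X_1$ are non-empty. Then $C\cap X_1$ is a Cantor set, so there is a continuous surjection $\phi:X_1\to R$, where $R$ has the product topology. Fix a point $x_0\in C\setminus X_1$. It is not isolated, so it has a strictly decreasing base $V_1\supset V_2\supset\dots$ of clopen neighborhoods contained in $X\setminus X_1$. Put $U_n:=V_n\setminus V_{n+1}$.

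Define linear maps $T,S:L(X)\to\ell^\infty$ on the basis $X$ by
\[
Tx:=\begin{cases}\phi(x) & \mbox{if } x\in X_1,\\ 0 & \mbox{otherwise,}\end{cases}
\qquad\quad
Sx:=\begin{cases} e_n & \mbox{if } x\in U_n,\\ 0 & \mbox{if } x\notin\bigcup_nU_n.\end{cases}
\]
The coordinates of $T$ and of $S$ are continuous functions on $X$ bounded by $1$. For $a\in c_0$, the functions $\langle a,T(\cdot)\rangle$ and $\langle a,S(\cdot)\rangle$ on $X$ are therefore sums of uniformly convergent series of continuous functions. So $T$ and $S$ are $w^*$-continuous.

We have $T(X)=(T+S)(X)=R$. Hence $T$ and $T+S$ both have range $D$, which is thick by Lemma \ref{l:thick}. The range of $S$ consists of finitely supported sequences, and the functional
\[
u\mapsto\sum_n(Su)_n
\]
on $L(X)$ is $q_S$-continuous. Its restriction to $X$ is $\one_{V_1\setminus\{x_0\}}$, which is discontinuous at $x_0$. So $q_S$ is not admissible, and $L(X)$ is not pre-Mackey by Lemma \ref{l:twist}(ii).
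\end{proof}

\begin{remark} {\em
The group in \cite{Gab} is free over a convergent sequence, whereas by Theorem \ref{t:free} the free locally convex space over a convergent sequence does have a Mackey topology. More generally, a polar space without Mackey topology cannot have countable dimension (Lemma \ref{l:countable}) and cannot be metrizable \cite{Sch}. Theorems \ref{t:solid} and \ref{t:free} describe the pre-Mackey spaces within two classes. We do not have a comparable description for arbitrary polar spaces.}
\end{remark}

\end{document}
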